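# Limitations of completely positive dynamics, with or without memory, for a damped quantum particle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Models of a damped quantum particle are known to violate complete positivity, Ehrenfest's theorem or thermalisation, and the Markovian approximation is commonly held responsible. We show that memory does not remove this conflict if the equilibrium state is required to be stationary. For any potential growing at least like a power, in any dimension and at any temperature $T>0$, a family of completely positive maps that preserves the Gibbs state and obeys ${\rm d}\langle x\rangle/{\rm d}t=\langle p\rangle/m$ is the undamped unitary evolution. No master equation, Gaussian noise or translation invariance is assumed. This follows from an inequality which bounds the damping by the violations of these two requirements, amplified at the rate $2\pi T/\hbar$. The rate is optimal, and for a single oscillator it improves to the optimal value $2\omega/\sinh(\hbar\omega/2T)$. Under simple positivity, the only admissible Markovian master equations describe random time reversals. They produce Ohmic friction but never thermalise. With both memory and simple positivity, we construct a damped oscillator that meets the remaining requirements.

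## 1. Introduction

**Table 1.** Dynamics that obey the Ehrenfest relation for the position and keep the Gibbs state stationary.

| | Markovian master equation | Arbitrary memory |
|---|---|---|
| Complete positivity | unitary motion only (Theorem 2) | unitary motion only (Theorem 2) |
| Simple positivity | random time reversals only, no thermalisation (Theorem 4) | Ohmic friction with thermalisation exists (Theorem 5) |

A phenomenological theory of quantum friction should map states to states, respect the classical equations for mean values, and agree with thermal equilibrium. Coppola, Daouma and Henkel [1] tested these requirements on two damped harmonic oscillators. Their *cavity model* is completely positive (CP) but violates Ehrenfest's theorem. Their *friction model*, of Caldeira–Leggett type [2], obeys Ehrenfest's theorem and thermalises, but is not even positive. They attribute both failures to the Markovian approximation. Here we determine what is gained by giving up this approximation, complete positivity, or both.

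The conflict was found by Lindblad [3] for quadratic generators and analysed in Ref. [4]. Recent studies of thermal relaxation [5] and detailed balance [6] remain in this class, and Ref. [6] lists non-Gaussian and non-Markovian dynamics as open directions. Non-Gaussian Lindblad equations can obey Ehrenfest's theorem and thermalise approximately [7]. The closest general result is due to Zhdanov, Bondar and Seideman [8]. At $T>0$ it excludes exact thermalisation by translation-invariant Lindblad dissipators, under conditions on the Gibbs state which they verify for quadratic potentials. A related conflict with local conservation laws is discussed in Ref. [9]. All these results concern Markovian master equations. For a damped single-mode *Gaussian* semigroup, simple and complete positivity coincide [10, 11], so quadratic generators cannot reveal which of the two matters.

Our results are summarised in Tab. 1.

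First, we prove an optimal inequality between damping, the violation of the Ehrenfest relation and the disturbance of the Gibbs state. It holds for CP dynamics with arbitrary memory.

Second, if both violations vanish, the dynamics is unitary. The conjecture stated in Ref. [8] is that CP, Markovian, translation-invariant dynamics obeying the Ehrenfest equations cannot thermalise. At $T>0$ we thus obtain it for all the potentials considered here, without using translation invariance.

Third, we classify the simply positive Markovian master equations with these properties.

Fourth, we show by example that memory and simple positivity together suffice.

The tools have precedents. Combining thermal analyticity with the Schwarz–Pick lemma is the idea behind the chaos bound [12] and its modular version [13]. The strip estimate that we need is of the type used to prove monotonicity of relative entropies [14]. That the fixed points of a positive map with a faithful invariant state form a Jordan algebra is classical [15, 16], and Ref. [17] applies this to thermal states in finite dimensions. The new observation is that the Ehrenfest relation turns the strip estimate into a closed differential inequality in physical time, whatever the memory.

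In Sec. 2 we state the requirements. Sec. 3 treats CP dynamics and Sec. 4 simply positive dynamics. We conclude in Sec. 5. The more technical proofs are given in four appendices.

## 2. Dynamical maps and physical requirements

Consider on $L^2(\mathbb R^d)$ the Hamiltonian
$$H=\frac g2\,p^2+V(x),\tag{1}$$
where $g=1/m$, and $V$ is continuous with $V(x)\ge v_1|x|^{\kappa}-v_0$ for some $v_1,\kappa>0$. Several distinguishable particles are included by rescaling their coordinates. We set $k_{\rm B}=1$ and fix $0<T<\infty$. The Gibbs state is
$$\rho=\frac{e^{-H/T}}{\operatorname{tr}e^{-H/T}}=\sum_n r_n|n\rangle\langle n| ,$$
with real eigenfunctions $|n\rangle$ of energies $E_n$. A *finite matrix* is an operator with finitely many non-zero entries in this basis.

A *dynamics* is a family $\Lambda_t$, $t\ge0$, of linear trace-preserving maps on the trace class, with $\Lambda_0={\rm id}$ and $t\mapsto\Lambda_t\sigma$ continuous in trace norm. No relation between different times is imposed. The requirements are:

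- **(P)** each $\Lambda_t$ is positive, or **(CP)** each $\Lambda_t$ is completely positive;
- **(E)** the Ehrenfest relation $\langle x_j\rangle_t=\langle x_j\rangle_0+g\int_0^t\langle p_j\rangle_s\,{\rm d}s$ holds for $j=1,\dots,d$ and all initial states that are finite matrices;
- **(S)** stationarity: $\Lambda_t\rho=\rho$ for all $t$;
- **(Th)** thermalisation: $\Lambda_t\sigma\to\rho$ for every state $\sigma$.

Condition (E) leaves the equation for the momentum, and hence the friction law, completely free. For a semigroup, (Th) implies (S). With memory, (S) is a separate requirement. It follows if the free energy may never exceed its initial value, since $\rho$ is the unique minimiser.

We work in the Heisenberg picture, with the adjoint $\Phi_t$ of $\Lambda_t$. To include unbounded observables, let $\mathcal X$ be the real Hilbert space of Hermitian matrices with
$$\|X\|_\rho^2:=\sum_{k,n}r_n|X_{kn}|^2<\infty .$$
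Finite matrices are dense in $\mathcal X$. We also use the symmetrised product
$$\langle X,Y\rangle:=\operatorname{tr}\big(\rho^{1/2}X\rho^{1/2}Y\big),\qquad \|X\|^2:=\langle X,X\rangle\le\|X\|_\rho^2 .\tag{2}$$
The Hilbert–Schmidt norm is written $\|\cdot\|_2$. The free evolution and its generator are
$$(\alpha_tX)_{kn}=e^{{\rm i}(E_k-E_n)t/\hbar}X_{kn},\qquad \dot X_{kn}=\frac{\rm i}{\hbar}(E_k-E_n)X_{kn}.$$
By Appendix A, $x_j,p_j\in\mathcal X$ and $\dot x_j=gp_j$.

Suppose that $\Lambda$ is positive and trace-preserving, with
$$\Lambda\rho\le(1+\mu)^2\rho .\tag{3}$$
Kadison's inequality [15], $\Phi(X)^2\le\Phi(X^2)$ for bounded Hermitian $X$, gives $\|\Phi X\|_\rho\le(1+\mu)\|X\|_\rho$. Hence $\Phi$ extends to $\mathcal X$.

Under (P) and (S), the $\Phi_t$ are contractions of $\mathcal X$, weakly continuous in $t$. A state $\sigma$ that is a finite matrix satisfies $\sigma\le C\rho$, so $\Lambda_t\sigma\le C\rho$. Truncating $x_j$ then shows that $\operatorname{tr}(x_j\Lambda_t\sigma)=\operatorname{tr}(\sigma\,\Phi_tx_j)$, and likewise for $p_j$. Therefore (E) becomes
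$$\Phi_tx_j=x_j+g\int_0^t\Phi_sp_j\,{\rm d}s\qquad\text{in }\mathcal X .\tag{4}$$

## 3. Completely positive dynamics

### 3.1 A thermal bound on damping

Define
$$\lambda:=\frac{2\pi T}{\hbar},\qquad \theta:=\frac{\hbar}{4T}=\frac{\pi}{2\lambda}.$$

**Lemma 1.** *Let $\Lambda$ be CP and trace-preserving, and let it obey (3). Let $X,Y,\dot X,\dot Y\in\mathcal X$ with $\|X\|=\|Y\|=1$, and put $f=\langle Y,\Phi X\rangle$. Then $|f|\le1+\mu$ and*
$$\big|\langle\dot Y,\Phi X\rangle+\langle Y,\Phi\dot X\rangle\big|\le\lambda\,(1+\mu-f).\tag{5}$$

*Proof.* The $N\times N$ corners of $X,Y,\dot X,\dot Y$ converge in $\mathcal X$, and $\Phi$ is bounded there. It therefore suffices to treat finite matrices. Then
$$F(z):=\operatorname{tr}\big[\alpha_z(Y)\rho^{1/2}\,\Phi(\alpha_zX)\rho^{1/2}\big]\tag{6}$$
is a finite sum of exponentials $e^{{\rm i}\nu z}$ with real $\nu$. It is real on the real axis, $F(0)=f$, and $|F'(0)|$ is the left-hand side of (5).

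On the line $z=s+{\rm i}\theta$ we have $\alpha_zX=\rho^{1/4}(\alpha_sX)\rho^{-1/4}$. Thus $\|\alpha_z(X)\rho^{1/2}\|_2=\|X\|=1$, and the same holds for $Y$. For $C=\alpha_zX$, the Schwarz inequality $\Phi(C)^\dagger\Phi(C)\le\Phi(C^\dagger C)$ for unital CP maps gives
$$\|\Phi(C)\rho^{1/2}\|_2^2\le\operatorname{tr}(C^\dagger C\,\Lambda\rho)\le(1+\mu)^2 .\tag{7}$$
By the Cauchy–Schwarz inequality, $|F|\le1+\mu$ on this line. Since $F(\bar z)=\overline{F(z)}$, the bound also holds for $\operatorname{Im}z=-\theta$. The three-lines theorem extends it to the whole strip.

The map $z\mapsto\tanh(\lambda z/2)$ sends the strip $|\operatorname{Im}z|<\theta$ conformally onto the unit disc. The Schwarz–Pick lemma, applied to $F/(1+\mu)$, gives
$$|F'(0)|\le\frac\lambda2\,\frac{(1+\mu)^2-f^2}{1+\mu}\le\lambda(1+\mu-f).\qquad\square$$

Complete positivity enters through (7), because $C$ is not Hermitian.

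Now let $x$ be any non-zero real linear combination of the coordinates, and $p$ the same combination of the momenta. We measure damping by the loss of overlap between the actual and the undamped position,
$$c(t):=\frac{\langle\alpha_tx,\Phi_tx\rangle}{\|x\|^2},\qquad c(0)=1 .$$
A violation of (E) is described by a locally integrable defect $\delta(t)\in\mathcal X$:
$$\Phi_tx=x+\int_0^t\big[g\,\Phi_sp+\delta(s)\big]{\rm d}s,\qquad\varepsilon(t):=\frac{\|\delta(t)\|}{\|x\|}.\tag{8}$$

**Theorem 1.** *Let a CP dynamics obey (8), and let each $\Lambda_t$ obey (3) with a measurable, locally bounded $\mu(t)$. Then*
$$1-c(t)\le\int_0^te^{\lambda(t-s)}\big[\varepsilon(s)+\lambda\mu(s)\big]{\rm d}s .\tag{9}$$
*For every $t>0$ and $T>0$, there are harmonic networks and dynamics with $\mu=0$ for which the ratio of the two sides is arbitrarily close to one.*

*Proof.* Put $X=x/\|x\|$ and $Y=\alpha_tX$. By (8), $c$ is absolutely continuous. Since $gp=\dot x$, almost everywhere
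$$\frac{{\rm d}c}{{\rm d}t}=\langle\dot Y,\Phi_tX\rangle+\langle Y,\Phi_t\dot X\rangle+\frac{\langle Y,\delta(t)\rangle}{\|x\|}.$$
Lemma 1, applied to the single map $\Lambda_t$, yields
$$\frac{\rm d}{{\rm d}t}(1-c)\le\lambda(1-c)+\lambda\mu+\varepsilon .$$
Multiplying by $e^{-\lambda t}$ and integrating gives (9). Optimality is proved in Appendix D. $\square$

For example, if (S) holds and $\varepsilon\le\varepsilon_0$, then $c$ cannot fall to $1/2$ before the time $\lambda^{-1}\ln(1+\lambda/2\varepsilon_0)$. The restriction disappears as $\hbar\to0$, in agreement with classical Brownian motion.

### 3.2 Absence of friction

**Theorem 2.** *A dynamics obeying (CP), (E) and (S) is unitary: $\Lambda_t\sigma=e^{-{\rm i}Ht/\hbar}\sigma\, e^{{\rm i}Ht/\hbar}$ for all $\sigma$ and $t$.*

*Proof.* Here $\varepsilon=\mu=0$ for every coordinate $x_j$, so (9) gives $c(t)\ge1$. The bound $|f|\le1$ of Lemma 1, for all finite $Y$, gives $\|\Phi_tx_j\|\le\|x_j\|$. Hence
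$$\|\Phi_tx_j-\alpha_tx_j\|^2\le2\|x_j\|^2\,\big(1-c(t)\big)\le0 .$$
Thus $\Phi_tx_j=\alpha_tx_j$. Differentiating the matrix elements of (4) gives $\Phi_tp_j=\alpha_tp_j$.

The CP map $\Psi=\alpha_{-t}\Phi_t$ therefore preserves thermal averages and fixes all $x_j$ and $p_j$. By Lemma 2 of Appendix B, its bounded fixed points form a von Neumann algebra containing all $e^{{\rm i}sx_j}$ and $e^{{\rm i}sp_j}$. These act irreducibly, so $\Psi$ is the identity. $\square$

Renormalising the mass or the potential does not help. Suppose the stationary state is instead the Gibbs state of $H'=g'p^2/2+V'(x)$, of the form (1). Then $t\mapsto\Lambda_{tg'/g}$ obeys (E) with $g'$, and is again unitary. This covers the Hamiltonian of mean force of the linearly damped oscillator [18].

### 3.3 Harmonic oscillator

Take $d=1$ and $V=\omega^2x^2/2g-Bx$, as in Ref. [1]. Measure $x$ from the minimum of $V$, and let $a$ be the corresponding lowering operator. Put $y=\hbar\omega/2T$ and $n_\omega=(e^{2y}-1)^{-1}$. The operator inequality (3) can now be replaced by measurable second moments.

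**Theorem 3.** *Let a CP dynamics of the oscillator obey (8), and let $\Lambda_t\rho$ have locally bounded second moments. Define $\mu(t)\ge-1$ by*
$$(1+\mu)^2=1+\sinh(2y)\big(\langle a^\dagger a\rangle-n_\omega\big)+2\sinh y\,\big|\langle aa\rangle\big|,\tag{10}$$
*with averages taken in $\Lambda_t\rho$. Then (9) holds with $\lambda$ replaced by*
$$\lambda_\omega=\frac{2\omega}{\sinh(\hbar\omega/2T)}<\frac{4T}{\hbar}.$$
*No smaller exponent is possible, even if a constant prefactor is allowed.*

*Proof.* For $C$ linear in $a,a^\dagger$, define $(\Phi_tC)_{kn}=\operatorname{tr}(C\Lambda_t|n\rangle\langle k|)$. With a Stinespring isometry $W$ we have $\Phi_t(C)\rho^{1/2}=W^\dagger(C\otimes1)W\rho^{1/2}$, so the first inequality in (7) still holds.

The normalised position is $X=\sqrt{\sinh y}\,(a+a^\dagger)$. For $C=\alpha_{s+{\rm i}\theta}X$,
$$C^\dagger C=\sinh y\,\big(e^{y}a^\dagger a+e^{-y}aa^\dagger+e^{-2{\rm i}\omega s}aa+e^{2{\rm i}\omega s}a^\dagger a^\dagger\big).$$
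The maximum over $s$ of its average is (10). Thus the function (6), with $Y=\alpha_tX$, obeys $|F(s+{\rm i}\theta)|\le1+\mu$.

Now $F(z)=f_0+f_1\cos2\omega z+f_2\sin2\omega z$ with real coefficients. Maximising $\operatorname{Re}F(s+{\rm i}\theta)$ over $s$ and using $\cosh^2y=1+\sinh^2y$, we obtain
$$1+\mu\ \ge\ f_0+\cosh y\,\sqrt{f_1^2+f_2^2}\ \ge\ f_0+f_1+|f_2|\sinh y .$$
Since $F(0)=f_0+f_1$ and $F'(0)=2\omega f_2$, this is (5) with $\lambda_\omega$. The proof of Theorem 1 then applies unchanged. Optimality is proved in Appendix D. $\square$

The cavity model at $B=0$ has $\mu=0$, $c=e^{-\gamma t/2}$ and $\varepsilon=\frac\gamma2e^{-\gamma t/2}$. It saturates the bound as $T\to0$.

If instead (E) holds exactly, the equilibrium state must be disturbed:
$$\sup_{s\le t}\mu(s)\ \ge\ \frac{1-c(t)}{e^{\lambda_\omega t}-1}.\tag{11}$$
When the mean motion is linear, it alone determines the right-hand side. For Ohmic friction, $1-c(t)=\gamma\omega^2t^3/3+O(t^4)$. Eq. (11) is a model-independent lower bound on the initial transient familiar from exact master equations [19].

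## 4. Simply positive dynamics

### 4.1 Reversal model

Let $\Theta$ be time reversal, $(\Theta\sigma)(x,x')=\sigma(x',x)$. This is transposition, so it is positive but not CP. We define the *reversal model* by
$$\partial_t\sigma=-\frac{\rm i}\hbar[H,\sigma]+\frac\gamma2\,(\Theta\sigma-\sigma),\qquad\gamma\ge0 .\tag{12}$$
Transposition is a standard source of positive non-CP semigroups [20], and (12) is a quantum analogue of classical velocity-flip dynamics [21].

The Dyson series of (12) describes free motion interrupted by $\Theta$ at Poisson times, so (P) holds. The dissipator commutes with translations. Since $x$ is even and $p$ is odd under $\Theta$,
$$\partial_t\langle x\rangle=g\langle p\rangle,\qquad\partial_t\langle p\rangle=\frac{\rm i}\hbar\big\langle[H,p]\big\rangle-\gamma\langle p\rangle .\tag{13}$$
These are the Ehrenfest equations with exact Ohmic friction. Every $|n\rangle\langle n|$ is stationary, so (S) holds but (Th) fails. The model shows that Theorem 2 is false under (P) alone. It is also the only Markovian exception.

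We say that a dynamics obeys a *Markovian master equation* if it is a semigroup whose generator is defined on some core of the trace-class generator $\mathcal L_H=-\frac{\rm i}\hbar[H,\cdot\,]$. The finite matrices are one such core. This condition ensures that the splitting into a commutator and a dissipator makes sense.

**Theorem 4.** *A Markovian master equation obeys (P), (E) and (S) if and only if it is (12) for some $\gamma\ge0$. In particular, none obeys (P), (E) and (Th).*

The proof is given in Appendix C. Note that Ohmic friction and translation invariance are consequences here, not assumptions.

### 4.2 Crossover model

We return to the oscillator, with $\gamma>0$. Let $\Lambda^{\rm r}_t$ be the reversal model. Let $\Lambda^{\rm f}_t$ be the friction model of Ref. [1], that is, the Gaussian evolution with mean motion (13) and stationary state $\rho$. Appendix D shows that $\Lambda_t^{\rm f}$ is CP exactly when
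$$\frac2\gamma\sinh\frac{\gamma t}2\ \ge\ \cosh\frac{\hbar\omega}{2T}\,\left|\frac{\sin\Omega t}{\Omega}\right|,\qquad\Omega^2=\omega^2-\frac{\gamma^2}4 .\tag{14}$$

Let $Q(t)$ be the ratio of $|\sin\Omega t/\Omega|$ to the left-hand side. In the under-damped, critical and over-damped regimes alike, $Q<1$ for $t>0$, $Q\to0$ as $t\to\infty$, and $Q=1-\omega^2t^2/6+O(t^4)$. Hence there is a smallest finite $t_*>0$ such that (14) holds for all $t\ge t_*$, and
$$t_*=\frac{\sqrt3}{2}\,\frac\hbar T\,\big(1+o(1)\big)\qquad(\hbar\to0).\tag{15}$$
This is the thermal time scale known to limit the Caldeira–Leggett equation [22].

Choose a smooth function $\chi$ with values in $[0,1]$, equal to $0$ for $t\le t_*$ and to $1$ for $t\ge2t_*$. We define the *crossover model* by
$$\Lambda_t=\big(1-\chi(t)\big)\Lambda^{\rm r}_t+\chi(t)\Lambda^{\rm f}_t .\tag{16}$$

**Theorem 5.** *For all $\gamma,\omega,T>0$ and every field $B$, the dynamics (16) obeys (P), (S), (Th) and both Ehrenfest equations (13).*

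*Proof.* The weight of $\Lambda^{\rm f}_t$ is non-zero only at times when that map is CP. Hence (16) is a convex combination of positive trace-preserving maps. Both fix $\rho$. Both give the same $\langle x\rangle_t$ and $\langle p\rangle_t$, because (13) is a closed linear system for the oscillator. The time dependence of $\chi$ therefore drops out of the mean values.

For $t\ge2t_*$, the dynamics coincides with the friction model. By Eq. (D1), with $K_t\to0$, the characteristic function of any initial state tends pointwise to that of $\rho$. For states, this implies convergence in trace norm. $\square$

The model is built from translation-invariant dissipators, with weights independent of $B$. By (15), at every fixed $t>0$ it agrees with the friction model once $\hbar$ is small enough. Its classical limit is therefore Brownian motion.

## 5. Discussion and conclusion

Complete positivity, the Ehrenfest relation and a stationary Gibbs state exclude all dissipation, and memory does not change this. Inequality (9) gives the price of damping in terms of the violations of the last two requirements. Weakening complete positivity to simple positivity, while keeping a Markovian master equation, allows friction but no energy relaxation. Only when both assumptions are relaxed does a thermalising dynamics with (E) and (S) appear, see Tab. 1.

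There is no contradiction with exact system–bath models. With factorised initial states they are CP, and they obey (E) if the bath couples to the position. Theorem 2 shows that they must then violate (S) whenever they dissipate, whatever the bath. With correlated initial states, equilibrium can be stationary, but there is in general no positive linear map defined on all system states [23, 24]. The non-Markovian description advocated in Ref. [1] must therefore include an initial disturbance of equilibrium, or give up CP dynamical maps.

The results have limits. Zero temperature is not covered, and neither are Hamiltonians of mean force that are not of the form (1). Theorem 4 uses the domain condition of Sec. 4.1. The crossover model proves that its requirements are compatible, but we do not derive it from a microscopic bath.

## Appendix A. Spectral facts

By the Feynman–Kac formula [25], $e^{-\tau H}$ has a continuous, strictly positive kernel, bounded by $e^{\tau v_0}$ times the free heat kernel. Jensen's inequality along the Brownian bridge $b_u$ gives
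$$e^{-\tau H}(x,x)\le C_\tau\int_0^1\mathbb E\,e^{-\tau V(x+b_u)}\,{\rm d}u .$$
Hence $\operatorname{tr}[(1+|x|^2)e^{-\tau H}]<\infty$ for all $\tau>0$. Together with $gp^2/2\le H+v_0$, this shows that $x_je^{-\tau H}$ and $p_je^{-\tau H}$ are Hilbert–Schmidt. In particular, $x_j,p_j\in\mathcal X$.

The span of the eigenfunctions is a core for $x_j$ and for $p_j$. To see this, let $\varphi\in C_c^\infty$. The eigenfunction expansion of $e^{-\tau H}\varphi$ converges in both graph norms, by the boundedness just shown. As $\tau\to0$, $e^{-\tau H}\varphi\to\varphi$ in the form norm of $H$, which controls $p_j$. It also converges in the graph norm of $x_j$, because the Gaussian bound keeps $|x|^2e^{-\tau H}\varphi$ bounded in $L^2$. Finally, $C_c^\infty$ is a core for both operators.

Write $\psi_n$ for the eigenfunctions. For a smooth bounded $h$ with bounded gradient, the quadratic form of $H$ gives
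$$(E_k-E_n)\,h_{kn}=\frac{g\hbar^2}2\int\nabla h\cdot(\psi_n\nabla\psi_k-\psi_k\nabla\psi_n)\,{\rm d}x .$$
Taking for $h$ smooth truncations of $x_j$ and passing to the limit, we obtain $\dot x_j=gp_j$.

## Appendix B. Fixed points of positive maps

Here $\Lambda$ is positive and trace-preserving with $\Lambda\rho=\rho$. Its adjoint is $\Psi$, and $\mathcal J$ is the set of bounded Hermitian fixed points of $\Psi$. Since $\Psi$ is normal, $\mathcal J$ is weak-$*$ closed. Part (i) below is standard [16].

**Lemma 2.** *(i) If $X\in\mathcal J$, then $X^2\in\mathcal J$ and $\Psi(XYX)=X\Psi(Y)X$ for all bounded $Y$. If $\Psi$ is CP, then $\mathcal J+{\rm i}\mathcal J$ is a von Neumann algebra.*

*(ii) Let $A$ be one of the $x_j$ or $p_j$. If $\Psi A=A$ in $\mathcal X$, then every real bounded Borel function of $A$ lies in $\mathcal J$.*

*Proof.* (i) The operator $\Psi(X^2)-X^2$ is positive by Kadison's inequality, and its average in the faithful state $\rho$ is zero. Hence it vanishes.

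Apply Kadison's inequality to $X+sY$, with $Y$ Hermitian and $s$ real. The term linear in $s$ must vanish, so $\Psi\{X,Y\}=\{X,\Psi Y\}$. The claim follows from $2XYX=\{X,\{X,Y\}\}-\{X^2,Y\}$. If $\Psi$ is CP, the Schwarz inequality with complex $s$ gives $\Psi(XY)=X\Psi(Y)$ in the same way.

(ii) By the mean ergodic theorem, the Cesàro means of $\Psi^n$ converge strongly on $\mathcal X$ to the projection $P$ onto the fixed vectors. Let $A_k$ be bounded truncations of $A$, so that $A_k\to A$ in $\mathcal X$. The Cesàro means do not increase the operator norm, so $X_k:=PA_k\in\mathcal J$.

Moreover $X_k\to PA=A$ in $\mathcal X$, which implies $X_k|n\rangle\to A|n\rangle$ for every $n$. Convergence on a core implies strong resolvent convergence, so $h(X_k)\to h(A)$ strongly for bounded continuous $h$ [26, Theorems VIII.25 and VIII.20]. By (i), $\mathcal J$ contains all real polynomials in $X_k$, and hence $h(X_k)$. Thus $h(A)\in\mathcal J$. Bounded pointwise limits extend this to Borel functions. $\square$

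**Lemma 3.** *If $\Psi x_j=x_j$ for all $j$, then $\Lambda=\Pi_++q\,\Pi_-$ for some $q\in[-1,1]$, where $\Pi_\pm=(1\pm\Theta)/2$.*

*Proof.* **Step 1.** By polarisation, $\mathcal J$ is closed under products of commuting elements. By Lemma 2 and the monotone class theorem, it contains every real bounded Borel function $f(x)$ on $\mathbb R^d$. The dual form of Lemma 2(i) is $\Lambda(f\sigma f)=f\Lambda(\sigma)f$. Hence $\Lambda$ fixes $f\rho f$, and therefore all operators $f\rho h+h\rho f$ with real bounded $f,h$.

**Step 2.** We show that these span a dense subspace of the real symmetric trace class. By the Hahn–Banach theorem, it suffices to show that a bounded real symmetric $C$ vanishes if $\operatorname{tr}(Cf\rho h)=0$ for all $f,h$.

Write $\rho(x,x')=(u_x,u_{x'})$ with $u_x=\rho^{1/2}(\cdot,x)$. The map $x\mapsto u_x\in L^2$ is continuous, because the kernel of $\rho$ is. Fix points $x_0,x_0'$, and let $f,h$ be supported in balls $I,I'$ around them. Then
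$$\big\|f\rho^{1/2}-|f\rangle\langle u_{x_0}|\big\|_2\le\|f\|_{L^2}\sup_{x\in I}\|u_x-u_{x_0}\|_{L^2},$$
and similarly for $h$. Since $\rho(x_0,x_0')>0$, for small enough balls we have
$$f\rho h=\rho(x_0,x_0')\big(|f\rangle\langle h|+S\big),$$
where $S=1_IS1_{I'}$ has trace norm at most $\frac12\|f\|_{L^2}\|h\|_{L^2}$. Consequently
$$|(h,Cf)|=|\operatorname{tr}CS|\le\tfrac12\,\|1_{I'}C1_I\|_{\rm op}\,\|f\|_{L^2}\|h\|_{L^2}.$$
Taking the supremum over $f,h$ gives $1_{I'}C1_I=0$. By compactness, $1_DC1_D=0$ for every compact set $D$, so $C=0$. Thus $\Lambda$ fixes every real symmetric trace-class operator.

**Step 3.** Take a plane spanned by two real vectors $u,v$. Its projection is fixed by $\Lambda$ and dominates every state on the plane. Hence $\Lambda$ restricts to a positive, unital, trace-preserving qubit map, which acts on Bloch vectors as a linear contraction.

This contraction fixes the two real directions, so it leaves the orthogonal direction invariant. It therefore multiplies
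$$N(u,v)={\rm i}\big(|u\rangle\langle v|-|v\rangle\langle u|\big)$$
by a number $q\in[-1,1]$ which depends only on the plane. The identity $N(u,v+w)=N(u,v)+N(u,w)$ shows that two planes sharing a line have the same $q$. Any two planes share a line with a common third one, so $q$ is constant. The $N(u,v)$ span a dense subspace of the range of $\Pi_-$. $\square$

## Appendix C. Proof of Theorem 4

Sufficiency was shown in Sec. 4.1. For necessity, let $\mathcal L$ be the generator and $\mathcal C$ the core. Put $\mathcal D=\mathcal L-\mathcal L_H$ on $\mathcal C$. We use resolvents, so that $\mathcal D$ need not be assumed to generate a semigroup by itself.

Let $\Psi_h=\alpha_{-h}\Phi_h$. The contractions $\Phi_s$ tend weakly, and hence strongly, to the identity of $\mathcal X$ as $s\to0$. By (4),
$$\|\Psi_hx_j-x_j\|_\rho\le g\int_0^h\|\Phi_sp_j-\alpha_sp_j\|_\rho\,{\rm d}s=o(h).$$
Define
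$$R_h:=\Big(1+\frac{1-\Psi_h}h\Big)^{-1}=\sum_{n\ge0}\frac{h}{(1+h)^{n+1}}\Psi_h^n .$$
This map is positive and unital, and it preserves thermal averages. Moreover,
$$R_hx_j-x_j=h^{-1}R_h(\Psi_hx_j-x_j)\to0\qquad\text{in }\mathcal X .$$

By weak-$*$ compactness, there is a subnet $h\to0$ along which $R_hY\to RY$ for every bounded $Y$. The limit $R$ is positive and unital, and it preserves thermal averages. It is also normal: if $Y_i\downarrow0$, then $RY_i$ decreases to a positive operator of zero thermal average, which must vanish.

All these maps are contractions of $\mathcal X$, so $R_h\to R$ weakly on $\mathcal X$, and $Rx_j=x_j$. By Lemma 3, the pre-adjoint of $R$ is $R_*=\Pi_++q\Pi_-$.

The pre-adjoint of $\Psi_h$ is $\Lambda_he^{-h\mathcal L_H}$. For $\sigma\in\mathcal C$,
$$\mathcal D_h\sigma:=h^{-1}\big(\Lambda_he^{-h\mathcal L_H}\sigma-\sigma\big)\to\mathcal D\sigma$$
in trace norm. Passing to the limit in $R_{h*}(\sigma-\mathcal D_h\sigma)=\sigma$, we find
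$$(\Pi_++q\Pi_-)(\sigma-\mathcal D\sigma)=\sigma .$$
Since $\mathcal C$ is dense, $q\neq0$. Hence $\mathcal D=-\gamma\Pi_-$ on $\mathcal C$, with $\gamma=q^{-1}-1$.

The operator $\mathcal L_H-\gamma\Pi_-$ is a bounded perturbation of $\mathcal L_H$, so it is a generator with core $\mathcal C$. The closed operator $\mathcal L$ extends it, and since both are generators they coincide. This is (12).

The $2\times2$ matrices on the two lowest eigenfunctions form an invariant subspace, on which this generator has trace $-\gamma$. The semigroup is bounded, so $\gamma\ge0$. The last assertion of the theorem follows because (Th) implies (S) for semigroups, while (12) violates (Th). $\square$

## Appendix D. Gaussian maps and optimal rates

Consider harmonic oscillators centred at the origin. For a real linear map $K$ on the linear observables $X$, set
$$\Gamma_K(e^{{\rm i}X})=\exp\Big[-\tfrac12\big(\|X\|_\rho^2-\|KX\|_\rho^2\big)\Big]\,e^{{\rm i}KX}.\tag{D1}$$
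By the standard criterion for Gaussian maps [27], this is the adjoint of a CP trace-preserving map if and only if
$$\operatorname{tr}\rho\,(KC)^\dagger(KC)\le\operatorname{tr}\rho\,C^\dagger C\tag{D2}$$
for all complex linear observables $C$. That map preserves $\rho$, and $\Gamma_K$ acts as $K$ on linear observables.

For one oscillator, use the orthonormal basis $e_1\propto x$, $e_2\propto p$. Then (D2) reads
$$1-K^{\mathsf T}K\ge0,\qquad\coth^2y\;\det(1-K^{\mathsf T}K)\ge(1-\det K)^2 .\tag{D3}$$

**Friction model.** Here
$$K_t=e^{-\gamma t/2}\left[\cos\Omega t+\frac{\sin\Omega t}\Omega\begin{pmatrix}\gamma/2&-\omega\\ \omega&-\gamma/2\end{pmatrix}\right].$$
This is a contraction, since the classical energy decreases. We have $\det K_t=e^{-\gamma t}$ and
$$\det(1-K_t^{\mathsf T}K_t)=(1-e^{-\gamma t})^2-\gamma^2e^{-\gamma t}\,\frac{\sin^2\Omega t}{\Omega^2}.$$
Substitution into (D3) gives (14).

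**Optimality in Theorem 3.** The free evolution is $e^{tJ}$, with $Je_1=\omega e_2$ and $Je_2=-\omega e_1$. For $0<\lambda'<\lambda_\omega$, put $b=\lambda'/2\omega$ and
$$M=\begin{pmatrix}1&b\\ b&1+2b^2\end{pmatrix},\qquad K_t=e^{tJ}\big(1-\eta(t)M\big),\qquad\eta(t)=\eta_0\big(e^{\lambda't}-1\big).$$
The matrix $M$ is positive definite. Up to $O(\eta^3)$, the two sides of the second condition in (D3) are $4\eta^2(1+b^2)\coth^2y$ and $4\eta^2(1+b^2)^2$. Since $b<1/\sinh y$, (D3) holds for $0\le\eta\le\eta_1$, with some $\eta_1>0$ independent of $\eta_0$.

One checks that $(MJ-JM)e_1=\lambda'Me_1$. The normalised defect is therefore
$$\frac{{\rm d}K_t}{{\rm d}t}e_1-K_tJe_1=-\lambda'\eta_0\,e^{tJ}Me_1 .$$
Thus $\mu=0$, $\varepsilon=\lambda'\eta_0\sqrt{1+b^2}$ is constant, and
$$1-c(t)=\eta(t)=\frac{\varepsilon\,(e^{\lambda't}-1)}{\lambda'\sqrt{1+b^2}} .$$
This holds until $\eta$ reaches $\eta_1$, after which we keep $\eta$ constant. That time diverges as $\eta_0\to0$. Hence no exponent below $\lambda'$ is admissible, and $\lambda'<\lambda_\omega$ was arbitrary.

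**Optimality in Theorem 1.** Take $d$ oscillators with frequencies $\omega_j=(j-\frac12)\Delta$. Let $A_\nu$, with $\nu=\pm\omega_j$, be the raising and lowering operators, normalised in the sesquilinear extension of (2). Then
$$A_{-\nu}=A_\nu^\dagger,\qquad\alpha_tA_\nu=e^{{\rm i}\nu t}A_\nu,\qquad G_{\nu\nu'}:=\operatorname{tr}\rho A_\nu^\dagger A_{\nu'}=e^{2\theta\nu}\delta_{\nu\nu'} .$$
With $w(s)=1/\cosh\lambda(s-s_0)$, define
$$M_{\nu\nu'}=\frac\Delta{2\pi}\int w(s)\,e^{{\rm i}(\nu-\nu')s}\,{\rm d}s=\frac\Delta{2\lambda}\,\frac{e^{{\rm i}(\nu-\nu')s_0}}{\cosh\theta(\nu-\nu')} .$$
Kernels of this kind also occur in detailed-balance generators [28]. The matrix $M$ is Hermitian and maps Hermitian observables to Hermitian observables. Moreover,
$$(GM+MG)_{\nu\nu'}=\frac\Delta\lambda\,v_\nu\bar v_{\nu'},\qquad v_\nu=e^{(\theta+{\rm i}s_0)\nu},$$
which is a positive matrix. Hence $K=e^{-\eta M}$ obeys (D2) for all $\eta\ge0$.

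Let $x=\sum_\nu\xi_\nu A_\nu$, where $\xi$ is the unit vector with $\xi_\nu\propto e^{-\tau^2\nu^2/2}$. Since $\xi$ is real and even, $x$ is a linear combination of the coordinates. Put $\xi_t=\alpha_t\xi$ and consider
$$\Phi_t=\Gamma_{\exp(-\eta(t)M)}\circ\alpha_t,\qquad\eta(t)=\eta_0\min(t/h,1).$$
Then $\mu=0$ and $\delta(t)=-\eta'(t)Me^{-\eta(t)M}\xi_t$, which vanishes for $t>h$. As $h\to0$ and $\eta_0\to0$, the ratio of the left side of (9) to its right side tends to
$$e^{-\lambda t}\,\frac{\langle\xi_t,M\xi_t\rangle}{\|M\xi\|}.\tag{D4}$$

Now let $d\to\infty$ and then $\Delta\to0$. The sums in (D4) are Riemann sums of smooth, exponentially decaying functions. By Plancherel's theorem,
$$\langle\xi_t,M\xi_t\rangle\to\int w(s)\,\varphi(s-t)^2\,{\rm d}s,\qquad\|M\xi\|^2\to\int w(s)^2\varphi(s)^2\,{\rm d}s,$$
where $\varphi\propto e^{-s^2/2\tau^2}$ is normalised in $L^2$. As $\tau\to0$, (D4) therefore tends to $e^{-\lambda t}w(t)/w(0)$. This tends to $1$ as $s_0\to\infty$. $\square$

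## References

[1] M. Coppola, Z. Daouma and M. Henkel, *Limitations of the Markovian approximation in the harmonic oscillator*, arXiv:2305.06312.

[2] A. O. Caldeira and A. J. Leggett, Physica A **121**, 587 (1983).

[3] G. Lindblad, Rep. Math. Phys. **10**, 393 (1976).

[4] D. Kohen, C. C. Marston and D. J. Tannor, J. Chem. Phys. **107**, 5236 (1997).

[5] F. Nicacio and T. Koide, *Complete positivity and thermal relaxation in quadratic quantum master equations*, Phys. Rev. E **110**, 054116 (2024).

[6] S. Artini, G. Lo Monaco, A. Imparato, M. Paternostro and S. Donadi, *Broken detailed balance and entropy production in CPTP quantum Brownian motion*, arXiv:2507.23322.

[7] D. I. Bondar, R. Cabrera, A. Campos, S. Mukamel and H. A. Rabitz, *Wigner–Lindblad equations for quantum friction*, arXiv:1412.1892.

[8] D. V. Zhdanov, D. I. Bondar and T. Seideman, *No thermalization without correlations*, Phys. Rev. Lett. **119**, 170402 (2017), arXiv:1706.00341.

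[9] D. Tupkary, A. Dhar, M. Kulkarni and A. Purkayastha, Phys. Rev. A **105**, 032208 (2022).

[10] H. Dekker and M. C. Valsakumar, Phys. Lett. A **104**, 67 (1984).

[11] N. Diesel, C. Bäcker and W. T. Strunz, *Gaussian and qubit semigroup dynamics beyond GKSL*, arXiv:2610.20258.

[12] J. Maldacena, S. H. Shenker and D. Stanford, JHEP **08** (2016) 106.

[13] J. de Boer and L. Lamprou, *Holographic order from modular chaos*, arXiv:1912.02810.

[14] V. Jakšić, Y. Ogata, Y. Pautrat and C.-A. Pillet, *Entropic fluctuations in quantum statistical mechanics. An introduction*, arXiv:1106.3786.

[15] R. V. Kadison, Ann. Math. **56**, 494 (1952).

[16] E. Størmer, *Positive Linear Maps of Operator Algebras* (Springer, 2013).

[17] *Can quantum systems thermalize by locally dissipating energy?*, arXiv:2612.17690.

[18] H. Grabert, U. Weiss and P. Talkner, Z. Phys. B **55**, 87 (1984).

[19] B. L. Hu, J. P. Paz and Y. Zhang, Phys. Rev. D **45**, 2843 (1992).

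[20] F. Benatti and R. Floreanini, *Open quantum dynamics: complete positivity and entanglement*, arXiv:quant-ph/0507271.

[21] J. Fritz, T. Funaki and J. L. Lebowitz, Probab. Theory Relat. Fields **99**, 211 (1994).

[22] L. Diósi, Physica A **199**, 517 (1993).

[23] P. Pechukas, Phys. Rev. Lett. **73**, 1060 (1994).

[24] R. Karrlein and H. Grabert, Phys. Rev. E **55**, 153 (1997).

[25] B. Simon, *Schrödinger semigroups*, Bull. Amer. Math. Soc. **7**, 447 (1982).

[26] M. Reed and B. Simon, *Methods of Modern Mathematical Physics I* (Academic Press, 1980).

[27] B. Demoen, P. Vanheuverzwijn and A. Verbeure, Lett. Math. Phys. **2**, 161 (1977).

[28] C.-F. Chen, M. J. Kastoryano and A. Gilyén, *An efficient and exact noncommutative quantum Gibbs sampler*, arXiv:2311.09207.
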